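\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\tl}{\tilde\lambda}

\title{One-loop renormalization of Einstein-Maxwell theory\\ to all orders in derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-derivative Einstein-Maxwell action is not closed under renormalization. In the presence of a cosmological constant, dimensional analysis allows infinitely many higher-derivative couplings to feed back into the running of the vector coupling. We settle this feedback at one loop for the most general four-dimensional Einstein-Maxwell action and its non-Abelian extension. An operator with $n\geq3$ Weyl tensors and field strengths, and any number of derivatives, is shown never to renormalize an operator with fewer of them, for any value of $\Lambda$. The reason is that curvature two-point functions obey Huygens' principle to first order in any on-shell perturbation of the sphere. We obtain gauge-independent one-loop beta functions for the vector coupling, the theta angle, the dimensionless cosmological constant and the Gauss-Bonnet coupling that are exact in all higher-derivative couplings. In particular, gravity produces no leading logarithm in the vector coupling at any loop order.
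\end{abstract}

\section{Introduction}

A gravitational theory generates counter-terms with ever more derivatives. Some of them vanish on shell and can be removed by a field redefinition \cite{tHV}. The others are new couplings. Deser and van Nieuwenhuizen showed that in Einstein-Maxwell theory such a coupling already appears at one loop \cite{DvN}. The proper object to renormalize is therefore an action with infinitely many terms, and one would like to know whether any part of its flow can be found exactly.

The running of the vector coupling has received the most attention. Robinson and Wilczek proposed a gravitational contribution \cite{RW}, which was then found to depend on the gauge \cite{Piet}. With a cosmological constant, Toms \cite{Toms} and Park \cite{Park} obtained
\begin{equation}
\beta(e)=-\frac{3}{32\pi^2}\,\kappa^2\Lambda\,e,\qquad \kappa^2=16\pi G, \label{old}
\end{equation}
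by expanding around a flat metric. Park also treated the renormalization of the cosmological and Newton's constants by field redefinition. On shell, the term \eqref{old} is absent. Narain and Anishetty argued this from duality \cite{NA}, and David, Godet, Liu and Pando Zayas confirmed it by computing the full on-shell divergence \cite{DGLP}, extending the pure gravity result of Christensen and Duff \cite{CD}.

None of these computations includes the general higher-derivative couplings. When $\Lambda\neq0$ the omission matters. For example, the operator $\alpha\,W^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$, with $W$ the Weyl tensor, breaks duality and could produce a divergence $\kappa^2\Lambda^2\alpha F^2$. Infinitely many further operators could do the same with higher powers of $\Lambda$. In flat space, Bern, Parra-Martinez and Sawyer proved that an operator with more fields does not renormalize one with fewer at one loop \cite{BPS}, and further selection rules are known \cite{Bar,BS}. These arguments use flat-space amplitudes, and the theorem of \cite{BPS} assumes that there is no relevant coupling. We will see that its conclusion fails for a massless scalar once $\Lambda\neq0$. For gravity with $\Lambda\neq0$, it is known that in a basis built from the Weyl tensor the higher couplings do not alter the propagator on the sphere \cite{Ans}, and hence the sphere determinant (see also \cite{ADLS}). That fixes one combination of two beta functions and does not constrain $\beta(e)$.

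In this work we treat the general action. Call the number of Weyl tensors and field strengths in an operator its \emph{length}. Our main result is the following.
\begin{quote}
\emph{For any $\Lambda$ and any compact gauge group, a coupling of length $n\geq3$ does not enter the one-loop beta function of any coupling of smaller length.}
\end{quote}
The statement holds for any number of derivatives and to all orders in the couplings. It yields the exact one-loop running of all couplings of length at most two, given in \eqref{beta} below. It also shows that the finitely many couplings of length three form a closed system, and are not generated if they vanish initially. To our knowledge these results are new for $\Lambda\neq0$. The two-derivative values of the coefficients are those of \cite{CD,DGLP}; what we add is that nothing else contributes.

Section 2 sets up the operator basis, the gauge-fixing and the extraction of divergences. Section 3 contains the two-point functions on and near the sphere, where the problem reduces to four elementary radial integrals. In section 4 we derive the main result and the beta functions, and compare with \eqref{old}. Section 5 is a summary.

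\section{Setup of loop computation}

We work in four Euclidean dimensions. The gauge group is compact of dimension $N$, with $U(1)$ as the Einstein-Maxwell case. Color indices are suppressed; for several factors, $1/e^2$ and $\theta$ stand for invariant quadratic forms. The normalization of $A_\mu$ is fixed by charge quantization. We allow any local action built covariantly from the Riemann tensor, the field strength and their derivatives, and treat the higher-derivative terms as a formal power series. In this expansion $\Lambda$ counts as two derivatives.

\subsection{operator basis}

Let $C_s$ be the self-dual ($s>0$) and anti-self-dual ($s<0$) parts of the field strength ($|s|=1$) and of the Weyl tensor ($|s|=2$). We call $s$ the helicity. The totally symmetric spinor part of $\nabla^kC_s$ will be called the \emph{jet} $Z_s^{(k)}$. Its Lorentz type is $(s+\frac k2,\frac k2)$ for $s>0$, and the mirror image for $s<0$. No jet is a scalar or a vector.

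The Bianchi identities, commutators and field equations express all other derivatives in terms of jets. On shell, every covariant tensor is therefore a polynomial in the frame components $Z^a$ of the jets, and these are free data at a point \cite{PR}. The length of a monomial is its number of jets. We write $\I^n$ for the tensors whose terms all have length at least $n$. For example, $R_{\mu\nu}-\Lambda g_{\mu\nu}\in\I^2$.

On shell one has
\begin{equation}
\nabla_\mu Z^a=(T_\mu Z)^a+\I^2 \label{unf}
\end{equation}
with constant matrices $T_\mu$, so that $\nabla\I^n\subset\I^n$. Represent the components of $Z^{(k)}_s$, $s>0$, by monomials of degree $2s+k$ in a spinor $\lambda$ and degree $k$ in a spinor $\tl$, and similarly for $s<0$. The linearized equations on a space of constant curvature then take the standard form \cite{Vas}
\begin{equation}
T_{AA'}=\lambda_A\tl_{A'}+\nu\Lambda\,\frac{\partial^2}{\partial\lambda^A\,\partial\tl^{A'}}, \label{T}
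\end{equation}
where $\nu$ is a nonzero number depending on conventions. The first term drops out of a divergence, and the second gives
\begin{equation}
\nabla\cdot Z_s^{(k)}=d_{s,k}\,\Lambda\, Z_s^{(k-1)}+\I^2,\qquad d_{s,k}\propto(k+1)(k+2|s|+1)\neq0\quad(k\geq1). \label{div}
\end{equation}

As in the spinor construction of operator bases \cite{HM}, a product of $n$ jets is a polynomial in $\lambda_i,\tl_i$, $i=1,\dots,n$. A total derivative is multiplication by $P=\sum_i\lambda_i\tl_i$, up to terms with fewer derivatives or greater length. Scalars are polynomials in the brackets $\langle ij\rangle$ and $[ij]$. For $n\leq3$, every product $\langle ij\rangle[kl]$ lies in the ideal generated by $P$: one has $\langle12\rangle[23]=\langle1|P|3]$ and $\langle12\rangle[12]\propto P^2-2P\cdot\lambda_3\tl_3$, with $\lambda_3=0$ if $n=2$. So for $n\leq 3$ only products of undifferentiated curvatures of one chirality survive.\footnote{By a total derivative we mean the divergence of a gauge-invariant covariant vector. The squares $C_s^2$ are not of this kind, even on shell. On hyperbolic space there are linearized solutions with finite nonzero $\int C_s^2$ whose jets decay fast enough to remove every such boundary term.}

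After field redefinitions the general action is thus (cf.\ \cite{Ans})
\begin{equation}
S=\int\!\sqrt g\,\Big[\frac{2\Lambda-R}{\kappa^2}+\frac{1}{4e^2}F^2+\theta F\tilde F+\sigma E_4+\tilde\sigma R\tilde R\Big]+\sum_ic_i\,\cO_i . \label{action}
\end{equation}
Here $E_4=R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2$. We assign length zero to $\Lambda$ and length two to $e,\theta,\sigma,\tilde\sigma$. Each $\cO_i$ is the integral of a polynomial in the jets with a definite length $n_i\geq3$ and a definite number of derivatives. We choose them independent modulo the field equations and total derivatives, and such that those with $n_i\geq n$ span $\int\I^n$. The operators of length three are $C_2^3$, $C_2C_1^2$, $C_1^3$ and their mirror images; the last needs at least three vector fields. A constant rescaling of the metric is a field redefinition, and we use it to keep $\kappa$ fixed.

\subsection{on the gauge-fixing}

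Denote the background by $\varphi=(g,A)$ and the fluctuation by $\phi=(h,a)$. Let $\cR$ generate the linearized gauge transformations,
\[
\delta h_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)},\qquad \delta a_\mu=\xi^\nu F_{\nu\mu}+\nabla_\mu\epsilon .
\]
The on-shell one-loop divergence does not depend on the gauge or on the parametrization of the fields (see, e.g., \cite{KTT}). We choose $\chi\phi=(\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h,\ \nabla^\mu a_\mu)$. Then
\begin{equation}
\Gamma=\tfrac12\Tr\ln H-\Tr\ln M,\qquad H=S''+\chi^\dagger\chi,\qquad M=\chi\cR,
\end{equation}
with $\chi^\dagger$ weighted so that $H$ is of Laplace type at $c_i=0$. Neither $\chi$ nor $M$ depends on the $c_i$. The propagator $\G=H^{-1}$ is a formal series in the $c_i$. On shell $\cR^\dagger S''=0$, so $\cR^\dagger H=M^\dagger\chi$, which gives the Ward identity
\begin{equation}
S''\G=1-\chi^\dagger M^{\dagger-1}\cR^\dagger. \label{ward}
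\end{equation}

We expand the jets, in the symmetric frame, and the volume element in powers of the fluctuation:
\begin{equation}
Z\to Z+Z_1+Z_2+\cdots,\quad Z_1=L\phi,\qquad \sqrt g\to\sqrt g\,(1+r_1+r_2+\cdots). \label{exp}
\end{equation}
Here $L$ is a differential operator. Since $L\cR$ is the gauge variation of the background jets, its coefficients lie in $\I^1$.

\subsection{logarithmic divergences}

At each order in the $c_i$, the operators we meet are classical pseudodifferential operators. Near $x=y$, the kernel of such an operator $K$ is a series of homogeneous distributions in $x-y$, plus a smooth part, plus a term $-V_K(x,y)\ln|x-y|$. We call the Taylor series of $V_K$ the \emph{tail} of $K$. The vanishing of the tail is the Euclidean form of Huygens' principle. The logarithmic divergence of $\Tr K$ is $\ln M_{\rm UV}\int\tr V_K(x,x)$, which is the noncommutative residue of $K$ \cite{Wod}. We use three properties.

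\begin{itemize}
\item[(a)] The Taylor coefficients of a tail are local covariant polynomials. On shell they are polynomials in $\Lambda$ and the jets.
\item[(b)] Differential and smoothing operators have no tail. If $K$ is composed with a differential operator, that operator simply acts on $V_K$.
\item[(c)] If $K$ and $K'$ have no tails, then $V_{KK'}(x,x)$ is the coefficient of $d\rho/\rho$ in $\int d^4z\sqrt g\,K(x,z)K'(z,x)$, where $\rho=|z-x|$.
\end{itemize}
The first two are standard consequences of the symbol calculus. For (c), split the integral defining $KK'(x,y)$ at $|z-x|=2|x-y|$. The inner part is homogeneous in $x-y$ term by term, and has no logarithm. In the outer part, expand $K'(z,y)$ around $y=x$. The only logarithm not multiplied by a power of $x-y$ comes from $\int d\rho/\rho$ in the leading term.

Write $\Gamma_{\rm div}=-\ln(M_{\rm UV}/\mu)\,\B$, and decompose
\begin{equation}
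\B=\sum_jB_j\,\cO_j+\int X\cdot\frac{\delta S}{\delta\varphi}. \label{dec}
\end{equation}
The sum now also runs over the integrals of $1$, $F^2$, $F\tilde F$, $E_4$ and $R\tilde R$. The local covariant expression $X$ is a field redefinition. The number $B_j$ is the beta function of the coefficient of $\cO_j$ in \eqref{action}.

\section{Sphere analysis}

In this section we establish two statements about on-shell backgrounds:
\begin{align}
&\text{the tail of }\ \langle Z_1^a(x)\,\phi(y)\rangle=L\G\ \text{ lies in }\I^1, \label{H0}\\
&\text{the tail of }\ \langle Z_1^a(x)\,Z_1^b(y)\rangle=L\G L^\dagger\ \text{ at }x=y\text{ lies in }\I^2. \label{H1}
\end{align}
By property (a) it is enough to take $\Lambda>0$. The length-zero part of a tail is then its value on the sphere. The length-one part is its first variation along a local solution of the linearized field equations.

\subsection{propagators with a curvature leg}

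On the sphere the $\cO_i$ do not contribute to $H$, and the graviton and the vector do not mix. We call the propagator $G$. It exists, because the operators are $-\nabla^2+\frac23\Lambda$ on traceless tensors, $-\nabla^2-2\Lambda$ on the trace, and the Hodge Laplacian on one-forms, none of which has a zero mode. Curvature correlators in this background have been computed before \cite{Kou,FRV}. We need the mixed correlator $LG$, which is fixed by symmetry.

Use polar coordinates centered at $x$:
\begin{equation}
ds^2=\Omega^2\,(dt^2+\omega^i\omega^i),\qquad \rho=e^t,\qquad \Omega=\frac{\rho}{1+w},\qquad w=\frac{\Lambda\rho^2}{12}.
\end{equation}
The $\omega^i$ are the invariant one-forms of the unit $S^3$ that transform as $(1,0)$, with $d\omega^i=\epsilon_{ijk}\,\omega^j\wedge\omega^k$.

For $s>0$, the function $z\mapsto\langle C_s(x)\phi(z)\rangle$ has type $(s,0)$ under rotations about $x$. Scalar harmonics on $S^3$ have types $(j,j)$, vectors add $(j\pm1,j)$, and symmetric tensors add $(j\pm2,j)$. Hence only the homogeneous modes
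\begin{equation}
h=\Omega^2\gamma_{ij}(t)\,\omega^i\omega^j\quad(\tr\gamma=0),\qquad\qquad a=A_i(t)\,\omega^i
\end{equation}
can occur, for $s=2$ and $s=1$ respectively. They satisfy $\chi\phi=0$, since there is no vector harmonic of type $(2,0)$ and no scalar harmonic of type $(1,0)$.

Insert the metric $\Omega^2(dt^2+m_{ij}\omega^i\omega^j)$, with $m=e^\gamma$, into the two-derivative action. Up to a total derivative and terms independent of the modes, one finds the Bianchi IX Lagrangian
\begin{equation}
\mathcal L=\frac{\Omega^2}{\kappa^2}\Big[\tfrac14\tr(m^{-1}\dot m)^2-4\,\tr m^{-1}+2\,\tr m^2\Big]
+\frac1{2e^2}\Big[m^{ij}\dot A_i\cdot\dot A_j+m_{ij}\,b^i\cdot b^j\Big], \label{red}
\end{equation}
where $b^i=2A_i+\frac12\epsilon_{ijk}[A_j,A_k]$. The linearized equations are
\begin{equation}
\partial_t(\Omega^2\dot\gamma)=8\,\Omega^2\gamma,\qquad \ddot A=4A .
\end{equation}
With $\partial_t=2w\,\partial_w$ one checks that the solutions are
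\begin{equation}
\gamma_\reg=\rho^2\Big(1+\frac w2\Big),\quad \gamma_\sing=\rho^{-4}(1+2w),\qquad A_\reg=\rho^2,\quad A_\sing=\rho^{-2}. \label{modes}
\end{equation}
The correlator solves these equations for $z\neq x$ and is smooth at the antipode. It is therefore proportional to $\gamma_\sing$ or $A_\sing$, and neither contains a logarithm. The case $s<0$ is the mirror image. The higher linearized jets are covariant derivatives of the linearized curvatures, so property (b) gives \eqref{H0}.

We will also need the chirality of these modes. A regular mode has only positive-helicity curvature, because no negative-helicity jet at $x$ has type $(s,0)$. The map $w\to1/w$ is an orientation-reversing isometry that exchanges regular and singular modes. Thus a singular mode has only negative-helicity curvature.

\subsection{two-point diagrams}

By \eqref{H0}, the tail in \eqref{H1} has no length-zero part. Denote its length-one part by $\V(Z^aZ^b)$. This defines a Lorentz-covariant linear map from products of two jets to single jets, and our goal is to show that $\V=0$.

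We begin with two undifferentiated curvatures of positive helicity. Their product has types $(j,0)$, so $\V$ can only give an undifferentiated curvature of positive helicity. It can then be read off from the backgrounds $\gamma_\reg$ and $A_\reg$, whose curvatures at $x$ are arbitrary values of $C_2$ and $C_1$. To first order in such a background,
\begin{equation}
\delta(L\G L^\dagger)=\delta L\,GL^\dagger+LG\,\delta L^\dagger-LG\,\delta H\,GL^\dagger .
\end{equation}
The first two terms have no tail by \eqref{H0}. The last is a bubble to which property (c) applies. Its tail is proportional to the $t$-independent term in the cubic Lagrangian, evaluated on two singular modes and one regular mode.

Several pieces of the cubic Lagrangian can be dropped.
\begin{itemize}
\item Total derivatives have no $t$-independent term, since all the modes are Laurent series in $\rho$.
\item The gauge-fixing vertex is proportional to $\chi\phi$, which vanishes.
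\item The choice $m=e^\gamma$ in place of a linear split changes the vertex by linearized field equations, which hold for $z\neq x$.
\item The operators of length three need three curvatures of one chirality, whereas the regular and singular modes have opposite chiralities. Longer operators have no cubic vertex.
\end{itemize}
What remains is the cubic part of \eqref{red}. The gravitational kinetic term is even in $\gamma$, so
\begin{equation}
\mathcal L_3=\frac{10\,\Omega^2}{3\kappa^2}\tr\gamma^3+\frac1{2e^2}\gamma_{ij}\big(4A_i\cdot A_j-\dot A_i\cdot\dot A_j\big)+\frac1{e^2}\epsilon_{ijk}A_i\cdot[A_j,A_k].
\end{equation}
There are four diagrams. Their radial integrands, with the background curvature shown as a subscript, are
\begin{align}
\langle C_1C_1\rangle_{C_2}:&\quad \gamma_\reg\,(4A_\sing^2-\dot A_\sing^2)=0,\nonumber\\
\langle C_1C_1\rangle_{C_1}:&\quad A_\sing^2A_\reg=\rho^{-2},\nonumber\\
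\langle C_2C_1\rangle_{C_1}:&\quad \gamma_\sing\,(4A_\sing A_\reg-\dot A_\sing\dot A_\reg)=8\rho^{-4}(1+2w),\nonumber\\
\langle C_2C_2\rangle_{C_2}:&\quad \Omega^2\gamma_\sing^2\gamma_\reg=\rho^{-4}\,\frac{1+\frac92w+6w^2+2w^3}{(1+w)^2}. \label{four}
\end{align}
The first two plainly have no constant term. In the last two, a constant term would be the coefficient of $\rho^{-4}w^2$. It is absent in the third line, and in the fourth it equals $6-9+3=0$. Together with the mirror argument, this shows
\begin{equation}
\V(C_sC_{s'})=0\qquad\text{for }ss'>0. \label{base}
\end{equation}

\subsection{field equations for the tail}

To go beyond \eqref{base}, we show that $\V$ commutes with differentiation. Some care is needed, because the linearized jets are not gauge invariant away from the sphere.

Off shell, the right-hand side of \eqref{unf} has an extra term $\D\,\delta S/\delta\varphi$, with $\D$ a differential operator. Linearizing around a solution gives $(\nabla-T)L=\D S''+Y$, where $Y$ is a differential operator with coefficients in $\I^1$. The Ward identity \eqref{ward} then yields
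\begin{equation}
(\nabla-T)L\G=\D-U\cR^\dagger+Y\G,\qquad U=\D\chi^\dagger M^{\dagger-1}. \label{eom}
\end{equation}

Consider this equation on the sphere. There $Y=0$, and the left-hand side has no tail. Hence $V_U(x,y)$ is annihilated by $\cR$ acting at $y$. As a function of $y$, it is a Killing vector in the gravity sector and a constant in the vector sector. Under rotations about $x$, the Killing vectors have types $(1,0)$, $(0,1)$ and $(\frac12,\frac12)$, and a constant has type $(0,0)$. By covariance, these must match the type of the indices $(\mu,a)$ that $U$ carries at $x$. For a Weyl jet, every component of $(\frac12,\frac12)\otimes Z$ has a spin of at least $\frac32$. For a field-strength jet, this product contains no singlet. No match is possible, so $V_U=0$ on the sphere. In other words, $V_U\in\I^1$.

Now multiply \eqref{eom} on the right by $L^\dagger$. The term $\D L^\dagger$ has no tail. The tail of $U(L\cR)^\dagger$ lies in $\I^2$, since $V_U$ and $L\cR$ both lie in $\I^1$. The tail of $Y\G L^\dagger$ lies in $\I^2$ by \eqref{H0}. Thus the length-one tail of $L\G L^\dagger$ is annihilated by $\nabla-T$ at $x$, and by symmetry also at $y$. Setting $x=y$, we obtain
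\begin{equation}
\nabla_\mu\V(q)=\V(T_\mu q) \label{comm}
\end{equation}
to first order in the jets. Here $q$ is any product of two jets, on which $T_\mu$ acts by the Leibniz rule.

\subsection{arbitrary number of derivatives}

We prove $\V(q)=0$ by induction on the number $d$ of derivatives in $q$. Apart from the case \eqref{base}, $q$ is a polynomial of positive degree both in $\lambda_{1},\lambda_2$ and in $\tl_{1},\tl_2$. Suppose that $\V$ vanishes on all products with fewer than $d$ derivatives.

By \eqref{T}, $Tq'$ equals $Pq'$ plus terms with fewer derivatives. So \eqref{comm} shows that $\V$ vanishes on the $d$-derivative part of the ideal generated by $P=\lambda_1\tl_1+\lambda_2\tl_2$. Contracting $P$ with one spinor, we see that this ideal contains $\langle12\rangle\tl_i$ and $[12]\lambda_i$. It therefore contains every irreducible component of $q$ that has a bracket as a factor.

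The remaining components are totally symmetric in both kinds of indices. With auxiliary spinors $\zeta,\tilde\zeta$, they are generated by polynomials $q(u_1,v_1,u_2,v_2)$ in $u_i=\zeta\cdot\lambda_i$ and $v_i=\tilde\zeta\cdot\tl_i$. Multiples of $u_1v_1+u_2v_2$ also lie in the ideal. By the usual decomposition into harmonic polynomials, we may thus assume
\begin{equation}
(\partial_{u_1}\partial_{v_1}+\partial_{u_2}\partial_{v_2})\,q=0 .
\end{equation}
This says that $q$ is a conserved current in flat space, because
\[
P^{AA'}\frac{\partial^2q}{\partial\zeta^A\partial\tilde\zeta^{A'}}\ \propto\ \langle12\rangle[12]\,(\partial_{u_1}\partial_{v_1}+\partial_{u_2}\partial_{v_2})\,q .
\]
The divergence $T\cdot q$ then comes only from the $\Lambda$ term in \eqref{T}. It has $d-1$ derivatives, and is zero if $d=0$. By \eqref{comm} and the induction hypothesis,
\begin{equation}
\nabla\cdot\V(q)=0 .
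\end{equation}
But $q$ has type $(j,\tilde\jmath)$ with both spins nonzero. Hence $\V(q)$ is a combination of jets $Z_s^{(k)}$ with fixed $s=j-\tilde\jmath$ and fixed $k\geq1$. By \eqref{div}, no nonzero combination of these is conserved when $\Lambda\neq0$. Therefore $\V(q)=0$, which completes the derivation of \eqref{H1}.

\section{One-loop renormalization}

\subsection{insertion of higher-derivative operators}

Let $\cO_i=\int\sqrt g\,Q(Z)$ have length $n\geq3$. Differentiating at fixed background and using \eqref{exp}, we have
\begin{equation}
\frac{\partial\Gamma}{\partial c_i}=\tfrac12\Tr(\cO_i''\,\G)
=\int\!\sqrt g\,\Big[\tfrac12Q_{,ab}\langle Z_1^aZ_1^b\rangle+Q_{,a}\langle Z_2^a+r_1Z_1^a\rangle+Q\,\langle r_2\rangle\Big]. \label{ins}
\end{equation}
The expectation values contain the full propagator, so this is exact in all the couplings. The divergence is obtained by replacing each expectation value by its tail.

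Take the background on shell, and count lengths in the three terms.
\begin{itemize}
\item In the first, $Q_{,ab}$ has length $n-2$ and the tail lies in $\I^2$ by \eqref{H1}.
\item In the second, $Q_{,a}$ has length $n-1$ and the tail is a tensor of the same type as the jet $Z^a$. Its length-zero part would be a Lorentz-invariant tensor of that type, and there is none.
\item In the third, $Q$ already has length $n$.
\end{itemize}
Consequently
\begin{equation}
\frac{\partial\B}{\partial c_i}\in\int\I^n\qquad\text{on shell.} \label{dB}
\end{equation}

The field equations also depend on $c_i$, and this must be taken into account. Differentiating \eqref{dec} and then going on shell gives
\begin{equation}
\sum_j\frac{\partial B_j}{\partial c_i}\,\cO_j=\frac{\partial\B}{\partial c_i}-\int X\cdot\frac{\delta\cO_i}{\delta\varphi}. \label{red2}
\end{equation}
Since $\delta\cO_i/\delta\varphi\in\I^{n-1}$, only the length-zero part of $X$ could give something shorter than $n$. By covariance that part is $\delta g_{\mu\nu}\propto g_{\mu\nu}$, $\delta A_\mu=0$, with a constant coefficient. Such a rescaling multiplies $\cO_i$ by a number. The whole right-hand side of \eqref{red2} therefore lies in $\int\I^n$, and the independence of the basis implies
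\begin{equation}
\boxed{\ \frac{\partial B_j}{\partial c_i}=0\qquad\text{whenever }n_j<n_i\ .} \label{main}
\end{equation}
This is the result announced in the introduction. For every $n\geq2$, the couplings of length at most $n$ obey a closed system of one-loop equations. Discarding the longer operators is exact at this loop order.

\subsection{two-derivative action}

By \eqref{main}, the beta functions of length at most two can be computed at $c_i=0$. We give a short derivation that also covers the operators of length three and non-Abelian groups. Write $F_\pm$ for $C_{\pm1}$. As in instanton calculations, we use that $\frac14F^2$ equals $\frac12F_-^2$ plus a topological density.

Suppose first that the background has $F_-=0$. To first order, the anti-self-dual part of the perturbed field strength is $\nabla_-a+Jh$, where $J$ is algebraic and linear in $F$. With the gauge-fixing term included, the quadratic action of the vector sector is a perfect square:
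\begin{equation}
\frac1{2e^2}\int\!\sqrt g\;\big|\mathcal Qa+Jh\big|^2,\qquad \mathcal Qa=(\nabla_-a,\ \nabla\cdot a).
\end{equation}
The operator $\mathcal Q$ maps four components to $3+1$ components and is elliptic. It is invertible up to smoothing operators, which do not affect divergences. The shift $a\to a-\mathcal Q^{-1}Jh$ has unit Jacobian and removes $J$. The ghost operator is triangular, because the de Donder condition does not involve $a$. Hence the divergence is the sum of that of pure gravity and that of the vector field on a fixed metric.

On a general background, the corrections to this sum contain a factor of $F_-$ or of one of its derivatives. The condition $F_-=0$ is a consistent truncation of the field equations, so such a factor survives the reduction to the basis. These corrections thus cannot change the coefficient of an operator built without $F_-$. The mirror argument applies to operators built without $F_+$. Every basis operator of length at most three falls into one of the two classes.

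It remains to quote the heat-kernel coefficients, ghosts included. For pure gravity on an Einstein space, $16\pi^2\B$ has density $(212E_4-2088\Lambda^2)/180$ \cite{CD}. For the vector fields on a fixed metric the density is \cite{Vassil}
\[
\frac N{180}\big(-13R_{\mu\nu\rho\sigma}^2+88R_{\mu\nu}^2-25R^2\big)+\frac{11}6C_AF^2,
\]
where $f^{acd}f^{bcd}=C_A\delta^{ab}$. On shell $R=4\Lambda$, and the traceless Ricci tensor enters these four-derivative densities only through its square, which lies in $\I^4$. We arrive at
\begin{equation}
16\pi^2\B\,\big|_{c_i=0}=\int\!\sqrt g\,\Big[\frac{212-13N}{180}E_4-\frac{2088+48N}{180}\Lambda^2+\frac{11}6C_AF^2+\I^4\Big]. \label{B0}
\end{equation}
As a check, for one photon Ref.\ \cite{DGLP} finds the density $-\frac{53}{45}E_4+\frac{137}{60}W^2-\frac{13}{36}R^2$, with no $F^2$ term. Substituting $W^2=E_4-\frac83\Lambda^2+\I^4$ gives $\frac{199}{180}E_4-\frac{2136}{180}\Lambda^2$, in agreement with \eqref{B0}.

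\subsection{beta function analysis}

Combining \eqref{main} and \eqref{B0}, we obtain the one-loop beta functions of the general action \eqref{action}:
\begin{equation}
\boxed{\begin{aligned}
\mu\frac{de}{d\mu}&=-\frac{11}{3}\,\frac{C_A\,e^3}{16\pi^2}, &\qquad \mu\frac{d\theta}{d\mu}&=\mu\frac{d\tilde\sigma}{d\mu}=0,\\[4pt]
\mu\frac{d(\kappa^2\Lambda)}{d\mu}&=-\frac{87+2N}{240\pi^2}\,(\kappa^2\Lambda)^2, &\qquad \mu\frac{d\sigma}{d\mu}&=\frac{212-13N}{2880\pi^2}.
\end{aligned}} \label{beta}
\end{equation}
They hold for all values of the $c_i$. For an Abelian field $C_A=0$, and the vector coupling does not run. In particular, the term $\kappa^2\Lambda^2\alpha F^2$ considered in the introduction is absent.\footnote{If the action is written with Riemann tensors in place of Weyl tensors, it must first be brought to the form \eqref{action}. The couplings in \eqref{beta} are then combinations of the original ones. For example, a term $RF^2$ contributes to $1/e^2$.}

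The beta functions of the length-three couplings involve only $\kappa$, $\Lambda$, $e$ and those couplings themselves. Since \eqref{B0} has no term of length three, they vanish when the length-three couplings vanish. So $W^3$, $WFF$ and $F^3$ are not generated at one loop, whatever longer operators are present.

We can now compare with \eqref{old}. That formula is extracted from the coefficient of $\Lambda F^2$ on a flat metric, which is not a solution when $\Lambda\neq0$. The redefinition $g_{\mu\nu}\to(1+\varepsilon F^2)g_{\mu\nu}$ changes the two-derivative action by
\begin{equation}
\frac{\varepsilon}{\kappa^2}\int\!\sqrt g\,(4\Lambda-R)F^2 .
\end{equation}
It shifts the coefficient of $\Lambda F^2$ by an arbitrary amount, at the cost of a term that a flat metric cannot detect. The coefficient behind \eqref{old} can therefore be moved into $X$ in \eqref{dec}, while the coefficients in \eqref{beta} cannot.

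\subsection{leading logarithms and matter}

The leading logarithms, with one power of $\ln\mu$ per loop, follow from integrating the one-loop equations of the complete effective theory. Even if one starts from the minimal Einstein-Maxwell action, this flow switches on higher-derivative couplings, so the two-derivative computation alone does not determine them. Equations \eqref{beta} do. For Einstein-Maxwell theory, at leading logarithmic accuracy and to all loop orders,
\begin{equation}
e(\mu)=e(\mu_0),\qquad \frac1{\kappa^2\Lambda(\mu)}=\frac1{\kappa^2\Lambda(\mu_0)}+\frac{89}{240\pi^2}\ln\frac\mu{\mu_0}.
\end{equation}
If the length-three couplings vanish at $\mu_0$, they stay zero to the same accuracy.

One may also add any matter fields that do not appear linearly in the action, such as those of the Standard Model around its symmetric vacuum. At vanishing matter background the Hessian is block diagonal. The graviton and vector loop gives \eqref{beta} as before, and the matter adds its determinant in the fixed background. Thus gravitons do not contribute to the one-loop gauge beta functions in these theories either.

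The matter loops themselves need not respect length. Take a massless minimally coupled scalar $\psi$ with the interaction $\frac\eta4\psi^2F^2$. Its heat-kernel density contains $\frac12(\frac16R-\frac\eta2F^2)^2$, and the cross term gives
\begin{equation}
\mu\frac{d}{d\mu}\frac1{e^2}=-\frac{\eta\Lambda}{12\pi^2}.
\end{equation}
Here an operator with four fields renormalizes one with two. So \eqref{main} does not follow from the flat-space theorem by covariance alone. It relies on the Huygens property \eqref{H0}--\eqref{H1}, which the scalar lacks.

\section{Conclusion}

We have extended the one-loop renormalization of Einstein-Maxwell theory with a cosmological constant from the two-derivative action to the general local action, for any compact gauge group. The flow is triangular in the number of Weyl tensors and field strengths. The vector coupling, the theta angle, $\kappa^2\Lambda$ and the topological gravitational couplings run according to \eqref{beta}, with no correction from any higher-derivative operator.

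Two facts are responsible. A propagator with one curvature leg has no logarithm on the sphere. A propagator with two curvature legs has none even to first order in an on-shell perturbation. The second fact, for all numbers of derivatives, reduces to the four integrands in \eqref{four}.

Our results concern one loop and the leading logarithms that follow from it. We make no claim about subleading logarithms, such as a single logarithm in the vector coupling at two loops. We have also not computed the coefficients in the closed system obeyed by the length-three couplings. They require the tails at second order in the background, and are the natural next step.

\end{document}
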